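\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{{\noindent\sc Proof. }}{\hfill\rule{2.5mm}{3mm}\par\medskip}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}

\begin{document}

\begin{center}
{\bf\large INTERSECTION DENSITY OF $\PSL(2,q)$ WITH POINT\\
STABILIZERS OF ORDER $3$: A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The intersection density of a transitive permutation group is the largest size of a set of its elements, any two of which agree at some point, divided by the order of a point stabilizer. Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v si\v c proved that for $q\equiv1\pmod 3$ the action of $\PSL(2,q)$ on the cosets of a subgroup of order $3$ has density $4/3$, except in characteristic $5$, where the density is $2$. They also found the density for $q=3^n$, $n\ge3$. Short and self-contained proofs of both theorems are given, based on the fact that the determinant is a quadratic form on the four-dimensional space of $2\times2$ matrices.
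\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} intersection density, transitive permutation group, quadratic form, equiangular lines.

\smallskip
\noindent{\em Math. Subj. Class.:} 05C25, 20B25.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

Erd\H os, Ko and Rado \cite{EKR} determined how many $k$-subsets of a finite set can pairwise meet. Their question has a counterpart for a group $G$ acting transitively on a finite set $V$. Two elements $g,h\in G$ {\em intersect} if $g(v)=h(v)$ for some $v\in V$, and $\F\subseteq G$ is an {\em intersecting set} if any two of its elements intersect. Following \cite{LSP}, the {\em intersection density} of $G$ is
$$
\rho(G)=\frac{\max\{|\F|\colon \F\subseteq G\text{ is intersecting}\}}{|G_v|},
$$
where $G_v$ is a point stabilizer.

Groups with small point stabilizers were taken up by Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v si\v c \cite{HKKM}. Their main results give $\rho(G)$ for $G=\PSL(2,q)$ with $|G_v|=3$, when $q\equiv1\pmod3$ \cite[Theorem~6.1]{HKKM} and when $q=3^n$, $n\ge3$ \cite[Theorem~7.2]{HKKM}. Odd $q\equiv2\pmod3$ was later settled in \cite{MR}, and stabilizers whose order is the characteristic $p\ge5$ in \cite{BMR}. All three papers describe the set of elements which intersect two given ones, and then look for the largest intersecting sets within it. For $q\equiv1\pmod3$ this involves the orbits of a centralizer, a table of nine traces, a separate discussion of characteristic $2$, and a check of the pairs of roots of a quartic polynomial.

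The purpose of this paper is to prove the two theorems of \cite{HKKM} without such a description. We view an intersecting set as a set of equiangular lines in the space of $2\times2$ matrices. Since this space has dimension $4$, a large intersecting set contains three matrices with pairwise inner products $-1$. Outside characteristic $3$, the inner product of any two further matrices is then forced to be $2$ or $2/3$. It must also be $\pm1$, which explains both the value $4/3$ and the exception in characteristic $5$.

Some ingredients are not new. The quadratic form is classical. Sorting equiangular vectors by the signs of their products with a subset having negative pairwise products is the pillar method of Lemmens and Seidel \cite{LS}; for equiangular lines over finite fields see \cite{GIJM}. The trace criterion for elements of order $3$, and the remark that three signs cannot sum to zero outside characteristic $3$, are used in \cite[Section~2.4]{HKKM}. Everything we need is proved below.

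Section~\ref{sec:pre} sets up the form and produces the three matrices. The case $q\equiv1\pmod3$ is treated in Section~\ref{sec:43}, and the case $q=3^n$ in Section~\ref{sec:char3}.

\section{Preliminaries}
\label{sec:pre}

Throughout, $q\ge4$ is a power of a prime $p$, and $G=\PSL(2,q)$ acts on the cosets of a subgroup $H$ of order $3$. Thus $g$ and $h$ intersect if and only if $g^{-1}h$ lies in a conjugate of $H$. We write each element of $G$ as a matrix in $\SL(2,q)$, whose sign we are free to choose.

\subsection{The determinant as a quadratic form}

For matrices $A=\mm abcd$ and $B=\mm{a'}{b'}{c'}{d'}$ over $\FF_q$ put
\begin{equation}\label{eq:form}
\la A,B\ra=\det(A+B)-\det A-\det B=ad'+a'd-bc'-b'c.
\end{equation}
In every characteristic this is a non-degenerate symmetric bilinear form on a space of dimension $4$. For $A,B\in\SL(2,q)$ we have
$$
\la A,B\ra=\Tr(A^{-1}B),\qquad \la A,A\ra=2,\qquad
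\det(\alpha A+\beta B)=\alpha^2+\alpha\beta\la A,B\ra+\beta^2 .
$$

\begin{lemma}\label{lem:pm1}
If $A$ and $B$ are distinct intersecting elements of $G$, then $\la A,B\ra=\pm1$. The converse holds when $q\equiv1\pmod3$.
\end{lemma}

\begin{proof}
Let $C=A^{-1}B$ and $t=\Tr(C)=\la A,B\ra$. The Cayley--Hamilton theorem gives $C^3=(t^2-1)C-tI$. If $C$ has order $3$ in $G$, then $C^3$ is scalar and $C$ is not, so $t=\pm1$.

Now let $q\equiv1\pmod3$, and let $\omega\in\FF_q^*$ have order $3$. If $t=\pm1$, then $C$ or $-C$ has the distinct eigenvalues $\omega,\omega^{-1}$. Scaling a basis of eigenvectors to have determinant $1$, we see that $C$ is conjugate in $G$ to $\mathrm{diag}(\omega,\omega^{-1})$. By the first paragraph the same applies to a generator of $H$. Hence $C$ generates a conjugate of $H$.
\end{proof}

\subsection{Negative triples}

Matrices $A_1,A_2,A_3\in\SL(2,q)$ form a {\em negative triple} if $\la A_i,A_j\ra=-1$ whenever $i\ne j$.

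\begin{lemma}\label{lem:triple}
Let $\F$ be an intersecting set of size $m$, where $m\ge5$ if $p\ne3$, and $m\ge6$ if $p=3$. Then, for a suitable choice of signs, $\F$ contains a negative triple.
\end{lemma}

\begin{proof}
Fix $A\in\F$ and choose signs so that $\la A,X\ra=-1$ for all other $X\in\F$. If two of these have product $-1$, we are done. Otherwise $p\ne2$, and after replacing $A$ by $-A$ the Gram matrix of $\F$ is $I_m+J_m$, where $J_m$ is the all-ones matrix. This matrix has rank at least $m-1$ and determinant $m+1$. But a Gram matrix of vectors in a space of dimension $4$ has rank at most $4$. So $m=5$ and $6=0$ in $\FF_q$. This gives $p=3$, contrary to the hypothesis.
\end{proof}

\section{Stabilizers of order $3$ and densities $4/3$ and $2$}
\label{sec:43}

We begin with the upper bound, for which no congruence condition on $q$ is needed beyond $p\ne3$.

\begin{proposition}\label{prop:upper}
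Let $p\ne3$, and let $\F$ be an intersecting set with $|\F|\ge5$. Then $p=5$ and $|\F|\le6$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:triple}, $\F$ contains a negative triple $A_1,A_2,A_3$. Let $\F'$ be the rest of $\F$, and put $N=A_1+A_2+A_3$. Then
$$
\det N=3-3=0,\qquad \la N,A_i\ra=2-1-1=0\quad(i=1,2,3).
$$
Define the {\em pattern} of a matrix $W$ to be $(w_1,w_2,w_3)$, where $w_i=\la W,A_i\ra$. Its entries add up to $\la W,N\ra$. For $X\in\F'$ the entries are $\pm1$, so $\la X,N\ra\in\{\pm1,\pm3\}$ is non-zero. Hence $N\ne0$ and $\dim N^\perp=3$.

The Gram matrix of $A_1,A_2$ has determinant $3\ne0$, and $N$ is orthogonal to both. Therefore $A_1,A_2,N$ are linearly independent, and form a basis of $N^\perp$. For $W=\alpha A_1+\beta A_2+\gamma N$ we have $\det W=\alpha^2-\alpha\beta+\beta^2$, $w_1=2\alpha-\beta$ and $w_2=2\beta-\alpha$. It follows that
\begin{equation}\label{eq:key}
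3\det W=w_1^2+w_1w_2+w_2^2\qquad\text{whenever } w_1+w_2+w_3=0,
\end{equation}
and this holds for any numbering of the $A_i$.

Choose the signs in $\F'$ so that each pattern is one of
$$
(1,1,1),\quad(-1,1,1),\quad(1,-1,1),\quad(1,1,-1),
$$
and let $X,Y\in\F'$ be distinct. Up to renumbering the $A_i$ and exchanging $X$ and $Y$, there are three possibilities. (If $p=2$, only the first occurs.) In each we apply \eqref{eq:key}.
\begin{enumerate}[(i)]
\itemsep=0pt
\item The patterns of $X$ and $Y$ are equal. Then $X-Y$ has pattern $(0,0,0)$, so $0=\det(X-Y)=2-\la X,Y\ra$, and $\la X,Y\ra=2$.
\item The patterns are $(1,1,1)$ and $(1,1,-1)$. Then $X-3Y$ has pattern $(-2,-2,4)$, so $4=\det(X-3Y)=10-3\la X,Y\ra$, and $\la X,Y\ra=2$.
\item The patterns are $(1,-1,1)$ and $(-1,1,1)$. Then $X-Y$ has pattern $(2,-2,0)$, so $4/3=\det(X-Y)=2-\la X,Y\ra$, and $\la X,Y\ra=2/3$.
\end{enumerate}
By Lemma~\ref{lem:pm1}, $\la X,Y\ra=\pm1$. As $p\ne3$, this excludes (i) and (ii), and in (iii) it forces $p=5$. Since $|\F'|\ge2$, we conclude that $p=5$ and that the elements of $\F'$ have distinct patterns, none of them $(1,1,1)$. Hence $|\F'|\le3$.
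\end{proof}

\begin{theorem}\label{thm:main}
{\rm\cite[Theorem~6.1]{HKKM}}
If $q\equiv1\pmod3$, then
$$
\rho(G)=\begin{cases}4/3&\text{if }p\ne5,\\ 2&\text{if }p=5.\end{cases}
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, it suffices to exhibit an intersecting set of size $4$, and one of size $6$ when $p=5$. Let $\omega\in\FF_q^*$ have order $3$, and for $j=0,1,2$ put
$$
U_j=\mm{\omega^j}{1}{0}{\omega^{-j}},\qquad
L_j=\mm{\omega^j}{0}{-2}{\omega^{-j}},\qquad
R=\mm{0}{1}{-1}{0}.
$$
Since $\omega+\omega^{-1}=-1$, formula \eqref{eq:form} gives, for $j\ne k$,
$$
\la U_j,U_k\ra=\la L_j,L_k\ra=-1,\qquad
\la U_j,R\ra=\la U_j,L_k\ra=1,\qquad
\la U_j,L_j\ra=4.
$$
By Lemma~\ref{lem:pm1}, $\{U_0,U_1,U_2,R\}$ is an intersecting set of size $4$. If $p=5$, then $4=-1$, and $\{U_0,U_1,U_2,L_0,L_1,L_2\}$ is an intersecting set of size $6$.
\end{proof}

\section{Stabilizers of order $3$ in characteristic $3$}
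\label{sec:char3}

Now let $q=3^n$. As in \cite{HKKM}, we reduce the problem to the Sylow $3$-subgroup $K$ of $G$ formed by the matrices
$$
M_t=\mm1t01,\qquad t\in\FF_q .
$$
Here a negative triple does the reduction. Note that $-1=2$ in $\FF_q$, and that an upper triangular matrix in $\SL(2,q)$ with trace $\pm2$ has the form $\pm M_t$.

\begin{proposition}\label{prop:sylow}
An intersecting set $\F$ with $|\F|\ge6$ can be moved into $K$ by a left multiplication followed by a conjugation.
\end{proposition}

\begin{proof}
Both operations preserve intersecting sets and the form \eqref{eq:form}. By Lemma~\ref{lem:triple}, $\F$ contains a negative triple $A_1,A_2,A_3$, and we may assume that $A_1=I=M_0$. Then $A_2$ has order $3$ in $G$ and trace $2$, so by Sylow's theorem we may assume that $A_2=M_x$, $x\ne0$. For a matrix $X$ with lower left entry $c$ we have
$$
\la M_t,X\ra=\Tr(X)-tc .
$$
If $X=A_3$, this equals $2$ for both $t=0$ and $t=x$. So $c=0$, and $A_3=M_y$ with $y\notin\{0,x\}$. If $X$ is any further element of $\F$, the three values at $t=0,x,y$ lie in $\{1,-1\}$, and two of them coincide. Again $c=0$, and $\Tr(X)=\pm2$ gives $X\in K$.
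\end{proof}

\begin{theorem}\label{thm:char3}
{\rm\cite[Theorem~7.2]{HKKM}}
If $q=3^n$ with $n\ge3$, then
$$
\rho(G)=\begin{cases}3^{n-1}&\text{if $n$ is odd},\\ 3^{n/2-1}&\text{if $n$ is even}.\end{cases}
$$
\end{theorem}

\begin{proof}
We may assume that $H=\{I,M_h,M_{-h}\}$ with $h\ne0$. A matrix in $\SL(2,q)$ which conjugates $M_{\pm h}$ into $K$ preserves its only eigenline, and so is upper triangular. If its diagonal is $(a,a^{-1})$, it conjugates $M_{\pm h}$ to $M_{\pm a^2h}$. Hence, for $T\subseteq\FF_q$, the set $\{M_{ht}\colon t\in T\}$ is intersecting if and only if every difference of elements of $T$ is a square up to sign.

If $n$ is odd, then $-1$ is a non-square, so $T=\FF_q$ satisfies this condition.

If $n$ is even, then $-1$ is a square, so the condition says that $T$ is a clique in the Paley graph. The largest such $T$ has size $\sqrt q$ \cite{BDR}, by the following standard argument. The subfield of order $\sqrt q$ consists of squares, because $\sqrt q-1$ divides $(q-1)/2$, so it is a clique. Conversely, if $T$ is a clique and $\nu$ is a non-square, then $(s,t)\mapsto s+\nu t$ is injective on $T\times T$, since otherwise $\nu$ would be a quotient of two squares. Thus $|T|^2\le q$.

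The largest intersecting subset of $K$ therefore has size $3^n$ for odd $n$, and $3^{n/2}$ for even $n$. For $n\ge3$ this size is at least $9$, so by Proposition~\ref{prop:sylow} it is the maximum in all of $G$.
\end{proof}

To close, we note that the exception for $p=3$ in Lemma~\ref{lem:triple} and the hypothesis $n\ge3$ are both necessary. In $\PSL(2,9)\cong A_6$, with $H$ generated by a $3$-cycle, the identity and the cycles $(1\,2\,i)$, $3\le i\le6$, form an intersecting set of size $5$ (compare \cite[Example~7.1]{HKKM}), while intersecting subsets of $K$ have size at most $3$.

\end{document}
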